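# The logarithmic differential of a function and the Euler obstruction of a hypersurface

Claude

*Autonomous unpublished manuscript*

## Introduction

MacPherson [Mac] defined the local Euler obstruction in the course of constructing Chern classes for singular varieties. The definition is hard to apply directly, and several formulas replace it by more accessible invariants. That of Lê and Teissier [LT] uses polar multiplicities, and that of Brasselet, Lê and Seade [BLS] uses a generic hyperplane section.

For the hypersurface $X$ defined by a square-free germ $f$ on $\mathbf C^n$, Fernández de Bobadilla and Gaffney proved in [FG, Theorem 2.1] that
$$\mathrm{Eu}(X,0)=\chi(L,X,0)+\sum_{\dim V>0}(-1)^{n-\dim V}\,b(V,X)\,\mathrm{Eu}(V,0).$$
Here $\chi(L,X,0)$ is the Euler characteristic of the complex link of $X$, the sum is over the fixed Lê cycles $V$ of $f$, and $b(V,X)$ counts the spheres in the complex link of a normal slice to $V$. In this note we prove the formula directly from MacPherson's definition.

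The proof in [FG] compares the Lê numbers of $f$ and $f^2$. It then applies Massey's theorem relating Lê numbers to the Milnor fiber, and the formula of Lê and Teissier. A second derivation, due to Massey and reported in [FG], starts from the index formula of Brylinski, Dubson and Kashiwara [BDK]. That derivation is brief because the index formula, applied to the constant sheaf on $X$, already contains the substance of the theorem. Schürmann's short proof [Sc] of the formula of [BLS] likewise rests on an index theorem, and the related formulas of Fernandes and Takeuchi [FT] are obtained from characteristic cycles of perverse sheaves.

We use none of these results, and we need no stratification. As $s\to0$, the graph of $s\,df/f$ tends to a sum of conormal varieties. The local degrees of the map $(z,\xi)\mapsto z+\bar\xi$ on these varieties are the terms of the formula. They add up to zero because, for $s>0$, this map has no zero on the graph. Apart from standard facts on cycles and degrees, we quote only the curve selection lemma and Lê's theorem on complex links, which is also needed to define $b(V,X)$.

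The ingredients are classical. The family of graphs is that of Kashiwara and Kawai [KK] and of Ginsburg [Gi], who identified its limit with a characteristic cycle. Its multiplicities are known in that language; see [BMM] and [PP]. Reading the Euler obstruction as an intersection number in the cotangent bundle goes back to Dubson, Kashiwara and Sabbah; see [Ka] and [Sa]. The argument which excludes zeros is Milnor's [Mi, Corollary 3.4 and Lemma 4.3]. Our contribution is the observation that Milnor's argument can take the place of the index theorem. What we need from these works is proved below.

The first section computes the limit of the graphs. The second computes the degrees and deduces the formula. The third contains two examples and explains the connection with $f^2$.

## 1. The limit of the graphs of $s\,df/f$

**Setup.** Let $f:(\mathbf C^n,0)\to(\mathbf C,0)$ be square-free and let $X=f^{-1}(0)$. We assume $n\ge2$, as [FG] does tacitly. We work in a small ball $U$, in which the critical set $S$ of $f$ lies in $X$ and has dimension at most $n-2$.

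The blowup $B$ of the jacobian ideal is the closure in $U\times\mathbf P^{n-1}$ of the graph of $z\mapsto[df(z)]$. It is irreducible of dimension $n$, and its exceptional divisor $E$ is supported on the part over $S$. The *fixed Lê cycles* are the images in $U$ of the components of $E$. In [FG] they are written $|\Lambda^i_{j,F}(f)|$.

We use the following result of [Le]; see also the introduction of [Ma2].

**Lê's theorem.** *Let $g:(\mathbf C^k,0)\to(\mathbf C,0)$ be non-constant, with $k\geq 2$, and let $\ell$ be a generic linear form. Let $\Gamma$ be the polar curve, that is, the closure of the cycle defined by $dg\wedge d\ell=0$ outside $g^{-1}(0)$. Then the complex link*
$$\{y:\ g(y)=0,\ \ell(y)=t,\ \|y\|\le\varepsilon\},\qquad 0<|t|\ll\varepsilon\ll1,$$
*has the homotopy type of a bouquet of $(\Gamma\cdot\{\ell=0\})_0$ spheres of dimension $k-2$.*

Let $V\subset X$ be irreducible of dimension $i\le n-2$. Take a generic point $z$ of $V$ and a generic $(n-i)$-plane $H$ through $z$. Then $b(V,X)$ denotes the number of spheres for $g=f|_H$ at $z$. In particular,
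$$\chi(L,X,0)=1+(-1)^n\,b(\{0\},X).\tag{1}$$

Write $(z,\xi)$ for the points of $T^*U=U\times\mathbf C^n$. For an equidimensional analytic set $V\subset U$, let $T^*_V$ be the closure of the conormal bundle of its smooth part. It has dimension $n$. Let $W\subset T^*U\times\mathbf C$ be the closure of
$$\Big\{(z,\xi,s):\ f(z)\neq0,\ \ \xi=s\,\frac{df(z)}{f(z)}\Big\}.$$
This is an irreducible analytic set of dimension $n+1$. Let $W_0$ be the divisor of $s$ on $W$, regarded as an $n$-cycle in $T^*U$.

**Lemma (1.1)** *On $W$, the function $s$ vanishes wherever $f$ does. Moreover*
$$W_0=T^*_U+T^*_X+\sum_V m_V\,T^*_V,$$
*where $V$ runs over the fixed Lê cycles and the $m_V$ are non-negative integers.*

**Proof.** On $W$ the holomorphic form $\alpha=\sum\xi_j\,dz_j$ equals $s\,df/f$. Let $D$ be a component of $\{sf=0\}$ in the normalization of $W$. Near a generic point of $D$ the normalization is smooth and $D$ is given by a coordinate $u=0$. If $f$ has order $c$ along $D$, then
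$$\alpha=c\,s\,\frac{du}{u}+s\beta,\qquad \beta\text{ holomorphic}.$$
If $s$ did not vanish on $D$, then $c>0$ and $\alpha$ would have a pole. So $s$ vanishes on $D$, which is the first assertion. The same expression now shows that $\alpha$ restricts to zero on $D$.

Let $\Lambda$ be a component of $W_0$. It is conic, because $W$ is invariant under scaling $(\xi,s)$, so its image $V$ in $U$ is analytic. At a generic point $(z,\xi)$ the map $\Lambda\to V$ is a submersion, and the vanishing of $\alpha$ says that $\xi$ annihilates $T_zV$. Hence $\Lambda\subset T^*_V$, and the two are equal by dimension.

Over $U\setminus X$ the cycle $W_0$ is the zero section $T^*_U$. Near a smooth point of $X$ we may take $f=z_1$. Then $W$ is given by $z_1\xi_1=s$ and $\xi_2=\dots=\xi_n=0$, so $W_0=T^*_U+T^*_X$ there. Any other component $T^*_V$ therefore has $V\subset S$. Its covectors are limits of multiples of $df$, so its projectivization is an $(n-1)$-dimensional subvariety of $B$ lying over $S$. This is a component of $E$, and so $V$ is a fixed Lê cycle. ∎

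Put $m_V=0$ if $V$ has dimension at most $n-2$ and is not a fixed Lê cycle.

**Lemma (1.2)** *For every irreducible $V\subset X$ of dimension $i\le n-2$ we have $m_V=b(V,X)$.*

**Proof.** Let $z$ be a generic point of $V$. The fiber over $z$ of $B$, or of any component of $W_0$ other than $T^*_V$, has dimension less than $n-i$. Indeed, each of these varieties is irreducible of dimension $n$, and none has image $V$.

A generic $(n-i)$-plane $H$ through $z$ is transverse to $V$. The covectors annihilating $H$ form a $\mathbf P^{i-1}$, which misses the fiber of $B$ by the dimension bound. Since $B$ is proper over $U$, it follows that
$$\|df\|\le \mathrm{const}\cdot\|d(f|_H)\|\quad\text{on $H$ near }z.\tag{2}$$
Let $\ell$ be a generic affine function on $H$ vanishing at $z$, and consider the $n$-plane
$$P=\{(y,\xi):\ y\in H,\ \xi|_H=d\ell\}.$$
Over $z$, it meets $T^*_V$ transversally in a single point $p$. By the dimension bound it meets no other component of $W_0$ over $z$. Therefore $m_V=(W_0\cdot P)_p$, and this is the order of $s$ at $(p,0)$ on the curve
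$$C=W\cdot(P\times\mathbf C).$$

No branch of $C$ at $(p,0)$ lies in $\{s=0\}$, so by Lemma 1.1 none lies in $\{f=0\}$. Where $f\ne0$, the curve $C$ is defined in $H\times\mathbf C$ by
$$s\,d(f|_H)=f\,d\ell.$$
Eliminating $s$ identifies it there, multiplicities included, with the polar curve $\Gamma$ of $f|_H$ and $\ell$. On a parametrized branch of $\Gamma$ at $z$ the equation gives $s=\ell'f/f'$. Since $f/f'$ has a simple zero,
$$\operatorname{ord}s=\operatorname{ord}\ell>0.$$
By (2), the covector $\xi=s\,df/f$ stays bounded on the branch. So it converges to a point of $W_0\cap P$ over $z$, which can only be $p$.

Thus the branches of $\Gamma$ at $z$ correspond exactly to those of $C$ at $(p,0)$. Summing the orders gives $m_V=(\Gamma\cdot\{\ell=0\})_z$, which is $b(V,X)$ by Lê's theorem. ∎

## 2. The Euler obstruction as a degree

Let $Z$ be an analytic $k$-cycle, and let $\Psi$ be a continuous map from its support to $\mathbf C^k$ with an isolated zero at the origin. The *local degree* $\deg(\Psi,Z)$ is obtained by pulling back the orientation class in $H^{2k}(\mathbf C^k,\mathbf C^k\setminus0)$ and evaluating it on $Z$ near the origin. It is additive in $Z$. It vanishes if, on some neighborhood of the origin, $\Psi$ omits values arbitrarily close to $0$.

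We recall the definition in [Mac]. Let $V$ have pure dimension $d$, let $\nu:\widetilde V\to V$ be its Nash blowup, and let $T\subset\widetilde V\times\mathbf C^n$ be the Nash bundle. Write the position vector as $z=z_T+z_\perp$ according to the hermitian splitting $\mathbf C^n=T\oplus T^\perp$. The section $z_T$ is MacPherson's form $d\|z\|^2$, read through the metric, and it has no zeros for $z\ne0$ small. Then $\mathrm{Eu}(V,0)$ is the pullback by $z_T$ of the Thom class of $T$, evaluated on $\widetilde V$ near $\nu^{-1}(0)$.

Define $\Phi:T^*U\to\mathbf C^n$ by
$$\Phi(z,\xi)=z+\bar\xi.$$

**Lemma (2.1)** *If $0\in V$, then $\Phi$ has an isolated zero at the origin of $T^*_V$, and*
$$\deg(\Phi,T^*_V)=(-1)^{n-d}\,\mathrm{Eu}(V,0).$$

**Proof.** Let $N\to\widetilde V$ be the bundle of covectors annihilating $T$. The map $N\to T^*_V$ is proper and generically one-to-one, so we may compute on $N$. A covector $\xi$ annihilates $T$ exactly when $\bar\xi\in T^\perp$. Hence
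$$\Phi=(z_T,\ z_\perp+\bar\xi)\in T\oplus T^\perp.$$
For $0\le\tau\le1$ and $z$ small, $(z_T,\ \tau z_\perp+\bar\xi)$ vanishes only where $z=0$ and $\xi=0$. So the zero is isolated, and we may replace $\Phi$ by $(z_T,\bar\xi)$.

Conjugation is an antilinear isomorphism $N\to T^\perp$ of bundles of rank $n-d$. It therefore pulls the Thom class of $T^\perp$ back to $(-1)^{n-d}$ times that of $N$. Capping with the Thom class of $N$ takes $[N]$ to $[\widetilde V]$, and the remaining factor $z_T$ gives $\mathrm{Eu}(V,0)$. ∎

**Theorem (2.2)** (Fernández de Bobadilla and Gaffney). *Let $f:(\mathbf C^n,0)\to(\mathbf C,0)$ be square-free, with $n\geq2$, and let $X=f^{-1}(0)$. Then*
$$\mathrm{Eu}(X,0)=\chi(L,X,0)+\sum_V(-1)^{n-\dim V}\,b(V,X)\,\mathrm{Eu}(V,0),$$
*where $V$ runs over the fixed Lê cycles of $f$ of positive dimension.*

**Proof.** By Lemmas 1.1 and 2.1, the map $(\Phi,s):W\to\mathbf C^n\times\mathbf C$ has an isolated zero at the origin. Capping $[W]$ with the pullback by $s$ of the orientation class of $\mathbf C$ gives the divisor $[W_0]$ (see [Fu, §19.1]). Hence
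$$\deg(\Phi,W_0)=\deg((\Phi,s),W).$$

We claim that near the origin $(\Phi,s)$ takes no value $(0,\delta)$ with $\delta$ real and positive. Otherwise the curve selection lemma gives a real analytic arc in $W$, starting at the origin, on which $\xi=-\bar z$ and $s>0$ for $t>0$. By Lemma 1.1 we have $f\ne0$ there, so $\xi=s\,df/f$. Evaluating both expressions for $\xi$ on the velocity $z'(t)$ and taking real parts, we get
$$-\frac12\,\frac{d}{dt}\|z\|^2=s\,\frac{d}{dt}\log|f|.$$
But $\|z\|^2$ and $|f|^2$ are analytic in $t$, zero at $t=0$ and positive afterwards. So both have positive derivative for small $t>0$, and the two sides have opposite signs. This proves the claim.

It follows that $\deg(\Phi,W_0)=0$. By Lemmas 1.1, 1.2 and 2.1, this equation reads
$$0=1-\mathrm{Eu}(X,0)+(-1)^n\,b(\{0\},X)+\sum_{\dim V>0}(-1)^{n-\dim V}\,b(V,X)\,\mathrm{Eu}(V,0).$$
The theorem now follows from (1). ∎

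## 3. Examples

In the first example every step of the proof can be seen explicitly.

**Example (3.1)** Let $f=z_1\cdots z_n$. Then $W$ is given by $z_1\xi_1=\dots=z_n\xi_n=s$. The cycle $W_0$ is the sum of the conormal varieties of all the coordinate subspaces, each with multiplicity one. The equation $\Phi=0$ becomes $|z_j|^2=-s$ for all $j$, which has no solution when $s>0$. The vanishing of the degree is the identity $\sum_k(-1)^k\binom nk=0$.

**Example (3.2)** Let $f=z_1^2-z_2^2z_3$ define the Whitney umbrella. The only fixed Lê cycle of positive dimension is the $z_3$-axis $V$. A normal slice is a node, so $b(V,X)=1$. The generic polar curve at the origin is smooth and transverse to $\{\ell=0\}$, so $b(\{0\},X)=1$ and $\chi(L,X,0)=0$. The theorem gives $\mathrm{Eu}(X,0)=1$.

We end by explaining why the square of $f$ appears in [FG]. This is not needed for the theorem.

**Remark (3.3)** Since $J(f^2)=fJ(f)$, the jacobian blowup of $f^2$ is again $B$, with exceptional divisor $E'=\operatorname{div}f+E$. On the normalization of $B$, write locally $df=g\theta$, where $g$ generates the jacobian ideal and $\theta$ is a nowhere zero covector. The function $f/g$ is holomorphic, because $f$ is integral over $J(f)$.

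The formulas $\xi=\tau\theta$ and $s=\tau f/g$ define a proper, generically one-to-one map from the tautological line bundle onto $W$. On that bundle, the divisor of $s$ is the zero section plus the pullback of $\operatorname{div}f-E$. Lemmas 1.1 and 1.2 therefore give
$$E'-2E=\mathbf P(T^*_X)+\sum_V b(V,X)\,\mathbf P(T^*_V),$$
where the sum is over all the fixed Lê cycles. Cut by generic hyperplanes, project to $U$ and take multiplicities at the origin. The result is the comparison of the Lê numbers of $f^2$ and $f$ in [FG, Lemma 1.1], once $b(V,X)$ is written as a relative polar multiplicity by [Ma1, p. 365].
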